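\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\remark}{\medskip\noindent\underline{\textbf{Remark:}} }

\begin{document}

\title{Asymptotic optimality of top-two Thompson sampling\\ in general identification problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem of answering a question about the means of several data streams is studied, when one stream can be observed at a time and the probability of a wrong answer must be below a given level. Top-two Thompson sampling with information-directed selection is a tuning-free rule for this problem. Its asymptotic optimality is known for finding the largest of several Gaussian means and for a few related questions, and has been left open in general, even for finding the $k$ largest means. Here it is established for every question with finitely many answers in which the alternative to each answer is a finite union of convex sets. The result covers Gaussian linear models and, with a compactly supported prior, one-parameter exponential families. No forced exploration is used, means may coincide, and the optimal allocation may be non-unique or have zero entries. The family of rules shown to be optimal includes one that involves no optimization: two posterior samples with different answers are drawn, and each stream is selected with probability proportional to its sample size times the divergence between the two samples in that stream. The selection probabilities are evaluated at a posterior sample. For Gaussian problems with half-space alternatives this gives exactly the existing rule, whereas for general alternatives evaluation at a point estimate is shown to be suboptimal.
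\end{abstract}

\section{Introduction}\label{sec:intro}

In clinical trials, online experiments and simulation studies, observations are collected sequentially from several populations, or \textit{arms}, in order to answer a question about their means. One may ask which arm is best, which $k$ arms are best, which arms exceed a standard, or which path in a network is shortest. In each case one must decide which arm to observe next and when to stop. This is the sequential design problem of Chernoff \cite{chernoff}, also known as \textit{pure exploration with fixed confidence}.

As the error level $\delta$ goes to $0$, the smallest possible expected sample size behaves like $|\log\delta|/\Gamma^*$, where $\Gamma^*$ is the value of a max-min problem over allocations \cite{chernoff,gk}. Several general policies attain this value. They solve the max-min problem at the current estimate \cite{gk}, run a Frank--Wolfe method on it \cite{wtp}, or let two online learners play it \cite{dkm}. They guard against poor estimates by forced exploration or by confidence bonuses. In \cite{ljj} one of the learners is replaced by posterior sampling, while the other is retained.

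The \textit{top-two} rules of Russo \cite{russo} are much simpler. To find the best arm, top-two Thompson sampling draws a leader from the posterior, redraws until a different arm is best, and observes one of the two according to a coin toss. With a fixed coin, such rules are optimal among those that give the best arm a prescribed share of the observations \cite{russo,qkr,shang,jourdan}. You, Qin, Wang and Yang \cite{yqwy} replaced the fixed coin by \textit{information-directed selection} (IDS). They formulated the resulting rule for the $k$ best arms and proved its optimality for Gaussian arms when $k=1$. Qin and You \cite{qy} extended the design to general questions, and proved optimality for Gaussian best-arm identification, thresholding and $\varepsilon$-best-arm identification. A different optimal top-two rule for the best arm, which uses forced exploration and covers exponential families, is given in \cite{bja}. Whether top-two Thompson sampling with IDS is optimal for $k>1$, for linear models, and for general questions is left open in \cite{yqwy,qy}, where the evidence is numerical. We are not aware of a subsequent proof.

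Our goal in this work is to settle this problem. We consider any question with finitely many answers, such that the alternative to each answer is a finite union of convex sets. Our main result is that top-two Thompson sampling with IDS, with the selection probabilities evaluated at the leader's posterior sample, attains the optimal expected sample size to first order under every parameter with a unique answer. It also attains the optimal rate of posterior concentration. For Gaussian arms and half-space alternatives the point of evaluation is immaterial, so the result applies to the existing rule for the $k$ best arms and for linear models. We do not assume distinct means, as is done in \cite{shang,jourdan}. Our second result is that the point of evaluation matters in general: with a point estimate, optimality fails in an example with two arms.

The proof builds on an idea of Tsopelakos and Fellouris \cite{tf}. They showed that in sequential anomaly detection Chernoff's randomized rule does not need the forced exploration that is added in \cite{chernoff,nav}, although it may ignore some sources. Their argument counts the instants at which the rule is in a wrong state, and shows by a martingale inequality that these very instants supply the observations that end that state. Optimality is then deduced from a criterion on sampling frequencies. In their setting there are finitely many states, and the non-zero sampling probabilities are bounded away from $0$. Here neither is true, and an important arm may be observed at time $t$ with probability of order $1/t$.

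We therefore do the counting on a logarithmic scale, giving weight $1/n$ to an observation from an arm that has been observed $n$ times. One inequality then bounds the time during which the posterior is undecided, bounds the effect of neglected arms, and drives the allocation to optimality. Its last use is related to the role of relative entropy in multiplicative algorithms for designs and portfolios \cite{stt,cover}. We also use reciprocal moments of posterior probabilities, a device from the regret analysis of Thompson sampling \cite{ag}.

Section \ref{sec:formul} contains the formulation of the problem. Section \ref{sec:policies} describes the stopping and decision rules and a self-correction property, and Section \ref{sec:toptwo} shows that top-two rules have this property. The optimality theory is in Section \ref{sec:main}, the counterexample in Section \ref{sec:plugin}, and a closing discussion in Section \ref{sec:concl}. Three supporting lemmas are proved in Appendix \ref{app:lemmas}, and the main results in Appendices \ref{app:self} and \ref{app:criterion}.

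The following notation is used. We write $[n]:=\{1,\ldots,n\}$, and $x\sim y$ when $x/y\to1$. For $w\in[0,\infty)^K$ and $v\in\bR^K$ we set $\|v\|_w^2:=\sum_a w_av_a^2$. The letters $c,C$ denote positive, non-random constants whose values may change from line to line, unless they carry a subscript. They may depend on the model, the true parameter and an accuracy $\epsilon$, but not on time or on $\delta$. The same holds for the threshold implicit in ``for large $t$''.

\section{Problem formulation}\label{sec:formul}

There are $K$ arms, and the $n$th observation from arm $a$ is $X_{a,n}$. The sequences $(X_{a,n})_{n\ge1}$, $a\in[K]$, are independent, and each is iid with mean $\mu_a$. The vector $\mu$ belongs to a known set $\Theta\subseteq\bR^K$, which is equipped with a prior $\pi$. The prior is used only to define sampling rules, and all our results concern a fixed $\mu$. We consider two models.
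\begin{itemize}
\item \textit{Gaussian linear model.} The observations are Gaussian with variance $1$, $\Theta$ is a linear subspace of $\bR^K$, possibly $\bR^K$ itself, and $\pi$ is Lebesgue measure on $\Theta$. Known unequal variances reduce to this case by rescaling.
\item \textit{Exponential family model.} The observations come from a regular, non-degenerate family with densities $\exp\{\eta x-\psi(\eta)\}$. Here $\Theta=J^K$, where $J$ is a compact interval inside the range of means, and $\pi$ has a density that is bounded away from $0$ and $\infty$, as in \cite{russo}.
\end{itemize}

We denote by $\eta(x)$ the natural parameter that corresponds to mean $x$, and by $d(x,y)$ the Kullback--Leibler divergence between the distributions with means $x$ and $y$. For $\nu,\lambda\in\Theta$ we set
\[
u(\nu,\lambda):=\bigl(\sqrt{d(\nu_a,\lambda_a)}\bigr)_{a\in[K]},
\qquad\text{so that}\qquad
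\|u(\nu,\lambda)\|_w^2=\sum_a w_a\,d(\nu_a,\lambda_a).
\]
In both models there is a $\kappa\ge1$ such that, for all $w\in[0,\infty)^K$,
\begin{equation}\label{lip}
\begin{split}
\|u(\nu,\lambda)-u(\nu',\lambda')\|_w&\le\kappa\|\nu-\nu'\|_w+\kappa\|\lambda-\lambda'\|_w,\\
\kappa^{-1}\|\nu-\lambda\|_w&\le\|u(\nu,\lambda)\|_w\le\kappa\|\nu-\lambda\|_w .
\end{split}
\end{equation}
Indeed, $d(x,y)=(x-y)^2\int_0^1(1-v)/V(y+v(x-y))\,dv$, where $V$ is the variance function. Thus $\sqrt{d(x,y)}$ is $|x-y|$ times a constant in the first model, and times a smooth positive function on $J^2$ in the second.

The question is described by disjoint, non-empty, relatively open sets $\Theta_1,\ldots,\Theta_M\subseteq\Theta$, with $M\ge2$, whose union $\Theta_0$ covers $\Theta$ up to a $\pi$-null set. The \textit{answer} of $\nu\in\Theta_i$ is $i$. Following \cite{qy}, we assume that each $\Theta\setminus\Theta_i$ is a finite union of closed convex sets, called the \textit{pitfalls} of answer $i$, and we require that they have non-empty interior relative to $\Theta$.

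These assumptions hold whenever the answer is determined, off a null set, by the signs of finitely many affine functions. One takes $\Theta_i$ to be the interior of the closure of the cells with answer $i$, and the closures of the other cells as pitfalls. Examples are the $k$ best arms, the ranking of the arms, thresholding, the best arm in a linear model, the best path or matching in a graph, and the sign of the smallest mean.

A \textit{sampling rule} selects the arm $A_{t+1}$ using randomization and the $\sigma$-algebra $\cF_t$ generated by the first $t$ rounds. We denote by $N_a(t)$ the number of observations from arm $a$ up to time $t$, and we set $N(t):=(N_a(t))_{a\in[K]}$ and $w(t):=N(t)/t$. A \textit{policy} consists of a sampling rule, a stopping time $T$ and an $\cF_T$-measurable decision $\Delta\in[M]$. It belongs to $\mathcal C(\delta)$ if
\[
\Pro_\nu(T<\infty)=1\quad\text{and}\quad\Pro_\nu(\Delta\ne i)\le\delta
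\qquad\text{for all } i\in[M],\ \nu\in\Theta_i .
\]
We want to attain
\[
\mathcal J_\mu(\delta):=\inf_{\mathcal C(\delta)}\Exp_\mu[T]
\]
to first order as $\delta\to0$, for all $\mu\in\Theta_0$ with the same sampling rule.

From now on we fix $\mu\in\Theta_0$, denote its answer by $i^*$, write $\Pro,\Exp$ for $\Pro_\mu,\Exp_\mu$, and set $\Alt:=\Theta\setminus\Theta_{i^*}$ and $L:=|\log\delta|$.

\section{A family of policies}\label{sec:policies}

In this section we introduce the statistics used in the analysis, a stopping rule that controls the error probability, and the property that takes the place of forced exploration. All sampling rules considered below start by observing each arm once, do not depend on $\delta$, and are defined for all times.

\subsection{Information and likelihood statistics}

For $w\in[0,\infty)^K$ we set
\[
\Gamma(w):=\inf_{\nu\in\Alt}\|u(\mu,\nu)\|_w^2 .
\]
This function is non-decreasing in each coordinate and homogeneous of degree one. It is upper semicontinuous, as an infimum of linear functions. It is also lower semicontinuous, because $w_n\to w$ implies that $w_n\ge(1-\epsilon)w$ eventually. Thus it is uniformly continuous on the probability simplex, where it attains its maximum $\Gamma^*$. Since $\mu$ is outside the closed set $\Alt$, we have $\Gamma^*>0$. We fix a maximizer $w^*$ and, for $s\ge K$, we set
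\[
\gamma:=\sqrt{\Gamma^*},\qquad
\varphi_s(\nu):=\|u(\mu,\nu)\|_{N(s)},\qquad
R_s:=\min_{\nu\in\Alt}\varphi_s(\nu)=\sqrt{s\,\Gamma(w(s))}.
\]
The sequence $(R_s)$ is non-decreasing, and $R_s\le\gamma\sqrt s$.

Whenever a time horizon $t$ is under consideration, we write
\[
\rho:=\log t .
\]
Let $S_{a,n}:=\sum_{m\le n}(X_{a,m}-\mu_a)$. There is a $c>0$ for which $\Exp\exp\{\pm cS_{a,n}/\sqrt n\}$ is bounded in $n$. By Markov's inequality and the union bound, we can therefore fix $C_0$ so that
\begin{equation}\label{Et}
\cE_t:=\bigl\{|S_{a,n}|\le C_0\,\rho\sqrt n\ \text{ for all } a\in[K],\ n\le t\bigr\}
\quad\text{satisfies}\quad\Pro(\cE_t^c)\le Ct^{-2}.
\end{equation}
The log-likelihood ratio of $\nu$ against $\mu$ at time $s$ is
\[
\ell_s(\nu)=-\varphi_s(\nu)^2+\sum_a\bigl(\eta(\nu_a)-\eta(\mu_a)\bigr)S_{a,N_a(s)} .
\]
The function $\eta$ is Lipschitz in both models. By \eqref{lip} and the Cauchy--Schwarz inequality, there is a $C_1$ such that on $\cE_t$
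\begin{equation}\label{ll}
|\ell_s(\nu)+\varphi_s(\nu)^2|\le C_1\rho\,\varphi_s(\nu)
\qquad\text{for all }\nu\in\Theta,\ K\le s\le t .
\end{equation}
The posterior $\Pi_s$ is the probability measure proportional to $e^{\ell_s}d\pi$. It does not depend on $\mu$.

\subsection{Stopping and decision rules}

We use the generalized likelihood ratio rule of \cite{chernoff,gk}. The statistics
\[
Z_i(t):=\sup_{\Theta}\ell_t-\sup_{\Theta\setminus\Theta_i}\ell_t,\qquad Z(t):=\max_{i\in[M]}Z_i(t),
\]
do not depend on $\mu$ either. We stop at
\begin{equation}\label{stop}
T_\delta:=\inf\{t\ge K:Z(t)\ge\beta(t,\delta)\},\qquad
\beta(t,\delta):=L+\sqrt{2KL}+K\log(4et^2),
\end{equation}
and we let $\Delta$ be an index that maximizes $Z_i(T_\delta)$. The next proposition is of a standard type, and smaller thresholds can be found in \cite{kk}.

\begin{proposition}\label{prop:error}
For any sampling rule, $\Pro(T_\delta<\infty,\Delta\ne i^*)\le\delta$. Moreover,
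\begin{equation}\label{ZR}
|\sqrt{Z(t)}-R_t|\le C_1\rho\qquad\text{on }\cE_t .
\end{equation}
\end{proposition}

\begin{IEEEproof}
Let $W_{a,n}$ be the supremum, over all means in $\bR$ (resp.\ $J$), of the log-likelihood ratio against $\mu_a$ based on $X_{a,1},\ldots,X_{a,n}$. The Chernoff bound for the two tails of the sample mean gives
\begin{equation}\label{W}
\Pro(W_{a,n}>x)\le2e^{-x}.
\end{equation}
Hence the independent variables $W_a:=\sup_n(W_{a,n}-2\log n)$ satisfy $\Pro(W_a>x)\le4e^{-x}$, and $\sum_aW_a$ is stochastically smaller than $K\log4+\chi^2_{2K}/2$. For $i\ne i^*$ we have $\mu\notin\Theta_i$, so that
\[
Z_i(t)\le\sup_\Theta\ell_t\le\sum_aW_a+2K\log t .
\]
The first claim now follows from the inequality $\Pro(\chi^2_{2K}/2\ge K+\sqrt{2KL}+L)\le e^{-L}$ of \cite[Lemma 1]{lm}.

By \eqref{ll}, on $\cE_t$ we have $0\le\sup_\Theta\ell_t\le C_1^2\rho^2/4$ and $\sup_{\Alt}\ell_t\ge-R_t^2-C_1\rho R_t$. Thus $Z(t)\le(R_t+C_1\rho)^2$. If $R_t\ge C_1\rho$, then also $\sup_{\Alt}\ell_t\le-R_t^2+C_1\rho R_t$, and so $Z(t)\ge(R_t-C_1\rho)^2$. This proves \eqref{ZR}.
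\end{IEEEproof}

\subsection{Self-correction}

We say that a sampling rule is \textit{self-correcting under $\Pro_\mu$} if, for every small $\epsilon>0$, there are constants $c,C$ and a random variable $\Xi\ge1$ with
\begin{equation}\label{tail}
\Pro(\Xi>x)\le\frac{C}{x\log^6x},\qquad x\ge2,
\end{equation}
such that for large $t$ the following two statements hold on $\cE_t$:
\begin{align}
&t\le C\,\Xi\rho^3+C\,(R_t^2+\rho^2)(\rho+\Xi\log\rho),\label{crude}\\
&\Xi\le c\,\rho/\log\rho\quad\Rightarrow\quad R_t\ge(\gamma-\epsilon)\sqrt t .\label{sharp}
\end{align}

\remark The variable $\Xi$ measures how misleading the data and the randomization have been. By \eqref{sharp}, information is eventually collected at a nearly optimal rate. The time from which this is guaranteed grows exponentially with $\Xi$ and need not have a finite mean, in contrast to the exponential consistency of \cite{tf} and the sufficient condition of \cite{qkr}. The role of \eqref{crude} is to control the sample size until that time.

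\section{Top-two sampling rules}\label{sec:toptwo}

We call a sampling rule a \textit{top-two rule} if it selects $A_{s+1}$, for $s\ge K$, as follows.
\begin{enumerate}
\item Draw the \textit{leader} $\mu'$ from $\Pi_s$, and let $I$ be its answer.
\item Draw the \textit{challenger} $\mu''$ from $\Pi_s$ conditioned on $\Theta\setminus\Theta_I$. Choose a closed convex set $\Lambda$ with $\mu''\in\Lambda\subseteq\Theta\setminus\Theta_I$. This choice may be made in any measurable way, provided that $(\mu'',\Lambda)$ is independent of $\mu'$ given $\cF_s$ and $I$.
\item Let $\lambda$ be the projection of $\mu'$ on $\Lambda$ in the norm $\|\cdot\|_{N(s)}$, and select arm $a$ with probability
\begin{equation}\label{ids}
\frac{N_a(s)\,d(\mu'_a,\lambda_a)}{\sum_bN_b(s)\,d(\mu'_b,\lambda_b)} .
\end{equation}
\end{enumerate}
The denominator in \eqref{ids} is positive because $\mu'\notin\Lambda$. We require that $\Lambda$ be such that
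\begin{equation}\label{adm}
\|u(\mu',\lambda)\|_{N(s)}\le\|u(\mu',\mu'')\|_{N(s)}\qquad\text{for every }\mu'\in\Theta_I,
\end{equation}
which is automatic in the Gaussian model. Two choices of $\Lambda$ are of particular interest.

\textit{The pitfall rule.} Here $\Lambda$ is a pitfall of $I$ that contains $\mu''$. In the Gaussian model, \eqref{ids} is then the IDS distribution of \cite{yqwy,qy} evaluated at $\mu'$. If $\Lambda$ is a half-space, the direction of $\mu'-\lambda$ does not depend on $\mu'$, and hence neither does \eqref{ids}. For example, for the $k$ best Gaussian arms the pitfalls are $\{\nu:\nu_a\le\nu_b\}$ with $a\in I$ and $b\notin I$. The rule finds such a pair whose order is reversed by the challenger, and observes $a$ or $b$ with probabilities
\begin{equation}\label{pair}
\frac{N_b(s)}{N_a(s)+N_b(s)}\qquad\text{and}\qquad\frac{N_a(s)}{N_a(s)+N_b(s)},
\end{equation}
respectively. This is the top-two Thompson sampling rule of \cite{yqwy}.

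In the exponential family model, \eqref{adm} holds for pitfalls of the form $\{\nu_a\le\nu_b\}$, $\{\nu_a\le x\}$ or $\{\nu_a\ge x\}$. Indeed, the projection replaces $\mu'_a,\mu'_b$ by their weighted average, or $\mu'_a$ by $x$, and this point also minimizes $\|u(\mu',\cdot)\|_{N(s)}$ over $\Lambda$.

\textit{The two-sample rule.} Here $\Lambda=\{\mu''\}$, so that \eqref{adm} holds in both models and for every question. Arm $a$ is selected with probability proportional to
\begin{equation}\label{twosample}
N_a(s)\,d(\mu'_a,\mu''_a).
\end{equation}
This rule needs only posterior samples and their answers. It makes no use of the pitfalls.

\begin{theorem}\label{theo:self}
Every top-two rule is self-correcting under $\Pro_\mu$ for every $\mu\in\Theta_0$.
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:self}.
\end{IEEEproof}

\remark The mechanism behind the theorem is as follows. Set
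\begin{equation}\label{g}
g_a(s):=\Pro(A_{s+1}=a\mid\cF_s)/N_a(s).
\end{equation}
For any sampling rule, $\sum_{s<t}g_a(s)$ cannot be much larger than $\log N_a(t)\le\log t$ (Lemma \ref{lem:count}). For a top-two rule, the factor $N_a(s)$ in \eqref{ids} cancels, and for every $\cF_s$-measurable $w\in[0,\infty)^K$
\begin{equation}\label{drift}
\sum_aw_a\,g_a(s)=\Exp\left[\frac{\|u(\mu',\lambda)\|_w^2}{\|u(\mu',\lambda)\|_{N(s)}^2}\,\Big|\,\cF_s\right].
\end{equation}
When $w=w^*$ and $\mu'$ is close to $\mu$, the numerator is at least about $\Gamma^*$ and the denominator at most about $s\,\Gamma(w(s))$. Thus $\Gamma(w(s))$ cannot stay away from $\Gamma^*$ for long. The main difficulty is that $\mu'$ need not be close to $\mu$ in the arms that have been neglected.

\section{Asymptotic optimality}\label{sec:main}

We say that a sampling rule is \textit{asymptotically optimal under $\Pro_\mu$} if $\Exp_\mu[T_\delta]\sim L/\Gamma^*$ as $\delta\to0$. In this section we justify this term, give a criterion for it, and apply the criterion to top-two rules.

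\subsection{A universal asymptotic lower bound}

The following bound is known \cite{chernoff,gk}.

\begin{proposition}\label{prop:lower}
$\liminf_{\delta\to0}\mathcal J_\mu(\delta)/L\ge1/\Gamma^*$.
\end{proposition}

\begin{IEEEproof}
Let $\delta<1/2$, and consider a policy with $\Exp[T]<\infty$ whose probability of stopping with a wrong answer is at most $\delta$ on $\Theta_0$. By the data processing inequality, as in \cite[Lemma 1]{kcg}, every $\nu\in\Theta_0\cap\Alt$ satisfies
\[
\sum_a\Exp[N_a(T)]\,d(\mu_a,\nu_a)\ge(1-2\delta)\log\frac{1-\delta}{\delta}.
\]
Such $\nu$ are dense in $\Alt$, since each pitfall is the closure of its interior. The infimum of the left-hand side over them is therefore at most $\Gamma^*\Exp[T]$.
\end{IEEEproof}

\subsection{A criterion for asymptotic optimality}

\begin{theorem}\label{theo:criterion}
If a sampling rule is self-correcting under $\Pro_\mu$, then it is asymptotically optimal under $\Pro_\mu$, and almost surely
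\begin{equation}\label{as}
\Gamma(w(t))\to\Gamma^*\qquad\text{and}\qquad-\frac1t\log\Pi_t(\Alt)\to\Gamma^* .
\end{equation}
\end{theorem}

\begin{IEEEproof}
We bound $\Pro(T_\delta>t)$ using \eqref{sharp} when $t\le L\log L$, and using both \eqref{crude} and \eqref{sharp} for larger $t$. The details are in Appendix \ref{app:criterion}.
\end{IEEEproof}

\remark By the first limit in \eqref{as}, $w(t)$ approaches the set of optimal allocations. The second limit is the notion of optimality in \cite{russo}. By Lemma \ref{lem:post} and the bound $R_t^2\le\Gamma^*t$, no sampling rule has a larger exponent.

\subsection{Asymptotically optimal top-two rules}

We can now state the main result of this work.

\begin{theorem}\label{theo:main}
In either model of Section \ref{sec:formul}, the policy that consists of a top-two rule, $T_\delta$ and $\Delta$ belongs to $\mathcal C(\delta)$ for every $\delta\in(0,1)$. For every $\mu\in\Theta_0$ it satisfies \eqref{as} and
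\[
\Exp_\mu[T_\delta]\sim\mathcal J_\mu(\delta)\sim\frac{|\log\delta|}{\Gamma^*}\qquad\text{as }\delta\to0 .
\]
\end{theorem}

\begin{IEEEproof}
By Theorems \ref{theo:self} and \ref{theo:criterion}, \eqref{as} holds and $\Exp_\mu[T_\delta]\sim L/\Gamma^*$. Since $T_\delta$ is non-increasing in $\delta$, it is almost surely finite for every $\delta$. It remains to apply Propositions \ref{prop:error} and \ref{prop:lower}.
\end{IEEEproof}

\begin{corollary}
The following rules are asymptotically optimal under every $\mu\in\Theta_0$.
\begin{enumerate}
\item[(i)] The rule \eqref{pair} for the $k$ best Gaussian arms, for any $1\le k<K$. Here $\mu\in\Theta_0$ means only that the $k$th and $(k+1)$th largest means differ.
\item[(ii)] The pitfall rule for any question in the Gaussian linear model, including best-arm identification in linear bandits.
\item[(iii)] The pitfall rule for the $k$ best arms, for ranking and for thresholding in the exponential family model.
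\item[(iv)] The two-sample rule \eqref{twosample} for any question in either model.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
In each case \eqref{adm} was verified in Section \ref{sec:toptwo}.
\end{IEEEproof}

\remark Drawing the challenger by rejection becomes slow as the posterior concentrates. In the pitfall rule one may instead choose a pitfall with probability proportional to its posterior mass, as suggested in \cite{qy}, and Theorem \ref{theo:main} remains valid. To see this, draw $\mu''$ from $\Pi_s$ conditioned on the chosen pitfall. Its density with respect to $\Pi_s(\,\cdot\mid\Theta\setminus\Theta_I)$ is at most the number of pitfalls. The law of $\mu''$ enters the proof only through \eqref{good}, which then still follows from Lemma \ref{lem:post}.

\section{Plug-in sampling rules}\label{sec:plugin}

In \cite{tf} the hypotheses are simple, and sampling according to the maximum likelihood estimate suffices. With composite hypotheses an estimate can be wrong and still have the right answer, in which case the observations it prescribes need not correct it. We illustrate this with the question of \cite{kkg}, namely whether the smallest mean is negative.

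Consider the Gaussian model with $\Theta=\bR^2$, $\Theta_1=\{\nu:\min(\nu_1,\nu_2)<0\}$ and $\Theta_2=(0,\infty)^2$. The only pitfall of answer $1$ is $[0,\infty)^2$. Let $\hat\mu(s)$ be the vector of sample means, which is also the posterior mean. We modify the pitfall rule by replacing $\mu'$ with $\hat\mu(s)$ in step 3, with any convention when $\hat\mu(s)\in\Lambda$.

\begin{proposition}
The modified rule is not asymptotically optimal under $\mu=(-1,-2)$.
\end{proposition}

\begin{IEEEproof}
Here $\Gamma(w)=w_1/2+2w_2$ and $\Gamma^*=2$. At time $s$ write $\mu'_1=\hat\mu_1(s)+\zeta_s/\sqrt{N_1(s)}$, where the $\zeta_s$ are iid standard Gaussian. The events
\[
\{X_{2,1}>0\},\qquad\{S_{1,n}\le n/2\ \ \forall\,n\ge1\},\qquad\{\zeta_s<\sqrt{s-1}/2\ \ \forall\,s\ge2\}
\]
are independent and have positive probability. On their intersection, an induction shows that for every $s\ge2$ we have $N(s)=(s-1,1)$, $I=1$ and $\lambda=(0,\hat\mu_2(s))$, so that arm $2$ has probability $0$ in \eqref{ids}. Thus $R_t^2/t\to1/2$ on this event, while $R_t^2/t\le2$ always.

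By \eqref{Et}, \eqref{ZR} and the Borel--Cantelli lemma, $\liminf_{\delta\to0}T_\delta/L$ is at least $1/2$ almost surely, and at least $2$ on an event of positive probability. Fatou's lemma gives $\liminf_{\delta\to0}\Exp[T_\delta]/L>1/2=1/\Gamma^*$.
\end{IEEEproof}

\section{Conclusions and extensions}\label{sec:concl}

We have shown that top-two Thompson sampling with IDS is first-order asymptotically optimal for general questions, without tuning or forced exploration, when the selection probabilities are evaluated at the leader. The same is true of a rule that only compares two posterior samples. With a point estimate in place of the leader, the general statement is false.

Several problems remain. For exponential families we have assumed a compactly supported prior, and our theorem does not cover the plug-in version of IDS even for pairwise pitfalls. We have not treated questions with several correct answers. Finally, our proof gives only a very slow rate of convergence of $\Exp_\mu[T_\delta]/|\log\delta|$. It would be useful to know the true order of the remainder, in particular when the optimal allocation has zero entries.

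\appendices
\renewcommand{\thelemma}{\Alph{section}.\arabic{lemma}}

\section{}\label{app:lemmas}

The three lemmas of this Appendix hold for any sampling rule that starts by observing each arm once. The first one is the counting inequality for the quantities in \eqref{g}.

\begin{lemma}\label{lem:count}
There is a random variable $G\ge2$ with $\Pro(G>x)\le Ce^{-x/2}$ such that, for all $a\in[K]$ and $K\le s\le t$,
\begin{equation}\label{count}
\sum_{m=s}^{t-1}g_a(m)\le\log\frac{N_a(t)}{N_a(s)}+\frac{G+4\log(s/K)}{\sqrt{N_a(s)}} .
\end{equation}
In particular, for every $x\ge1$,
\begin{equation}\label{count2}
\sum_{m=K}^{t-1}g_a(m)\le\log t+G,\qquad
\sum_{m=K}^{t-1}g_a(m)\mathbf 1\{N_a(m)\le x\}\le\log(x+1)+G .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Fix $a$ and $s$, and set $n:=N_a(s)$, $\theta:=\sqrt n/2$ and $\zeta_m:=\mathbf 1\{A_{m+1}=a\}/N_a(m)$. For $m\ge s$ we have $\theta\zeta_m\le1/2$ and $\Exp[\zeta_m\mid\cF_m]=g_a(m)$. Since $\theta$ is $\cF_s$-measurable and $(1-y)e^y\le1$,
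\[
Q_t^{a,s}:=\prod_{m=s}^{t-1}(1-\theta\zeta_m)\,e^{\theta g_a(m)},\qquad t\ge s,
\]
is a positive supermartingale that starts at $1$. Let
\[
Y:=\sup_{a,s,t}\bigl\{\log Q^{a,s}_t-2\log(s/K)\bigr\}\ge0 .
\]
By Ville's inequality, $\Pro(Y>y)\le K\sum_{s\ge K}(K/s)^2e^{-y}\le Ce^{-y}$.

As $\log(1-y)\ge-y-y^2$ on $[0,1/2]$, we obtain
\[
\sum_{m=s}^{t-1}g_a(m)\le\sum_{m=s}^{t-1}\zeta_m+\theta\sum_{m=s}^{t-1}\zeta_m^2+\frac{Y+2\log(s/K)}{\theta}.
\]
The non-zero values of $\zeta_m$ are $1/n,1/(n+1),\ldots,1/(N_a(t)-1)$. Their sum is at most $\log(N_a(t)/n)+1/n$, and the sum of their squares is at most $2/n$. This proves \eqref{count} with $G:=2+2Y$.

For \eqref{count2} take $s=K$. For its second part, replace $t$ by the first time at which $N_a$ exceeds $x$, if this occurs before $t$.
\end{IEEEproof}

The second lemma locates the leader and the challenger.

\begin{lemma}\label{lem:post}
Let $C_2:=C_1+3$. For large $t$, on $\cE_t$ we have for all $K\le s\le t$
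\begin{gather}
\Pi_s(\varphi_s>C_2\rho)\le t^{-2},\qquad
\Pi_s(\varphi_s>R_s+C_2\rho\mid\Alt)\le t^{-2},\label{post}\\
|\log\Pi_s(\Alt)+R_s^2|\le C\rho\,(R_s+\rho).\label{post2}
\end{gather}
\end{lemma}

\begin{IEEEproof}
Set $h:=C_1\rho+1$. By \eqref{ll}, $\ell_s\le(-\varphi_s^2+h\varphi_s)-\varphi_s$. Since every $N_a(s)$ is at least $1$, \eqref{lip} gives $\int e^{-\varphi_s}d\pi\le C$. Hence
\begin{equation}\label{up}
\int_\Theta e^{\ell_s}d\pi\le Ce^{h^2/4},\qquad
\int_{\{\varphi_s\ge x\}}e^{\ell_s}d\pi\le Ce^{-x^2+hx}\quad\text{for }x\ge h/2 .
\end{equation}

Let $D$ be either $\Theta$ or one of the pitfalls of $i^*$. Fix a non-random ball $B\subseteq D$ of positive $\pi$-measure, and let $\nu^0$ minimize $\varphi_s$ on $D$. For $\nu\in B$, \eqref{lip} gives $\|\nu^0-\mu\|_{N(s)}\le\kappa\varphi_s(\nu)\le C\sqrt t$, and so $\|\nu-\nu^0\|_{N(s)}\le C\sqrt t$. The set $(1-1/t)\nu^0+B/t$ lies in $D$ by convexity, and its $\pi$-measure is at least $ct^{-K}$. On this set $\varphi_s\le\varphi_s(\nu^0)+1$ for large $t$, again by \eqref{lip}. Therefore, by \eqref{ll},
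\begin{equation}\label{low}
\int_De^{\ell_s}d\pi\ge ct^{-K}e^{-y^2-hy},\qquad\text{where }y:=1+\min_D\varphi_s .
\end{equation}
Choosing a pitfall on which $R_s$ is attained, we see that \eqref{low} also holds for $D=\Alt$.

Now let $D\in\{\Theta,\Alt\}$ and $x:=y+h+\rho\le\min_D\varphi_s+C_2\rho$. By \eqref{up} and \eqref{low},
\[
\Pi_s(\varphi_s\ge x\mid D)\le Ct^Ke^{-(x+y)(x-y-h)}\le Ct^Ke^{-\rho^2},
\]
which is at most $t^{-2}$ for large $t$. This proves \eqref{post}.

The same two bounds show that $|\log\int_\Theta e^{\ell_s}d\pi|\le C\rho^2$ and $|\log\int_{\Alt}e^{\ell_s}d\pi+R_s^2|\le C\rho(R_s+\rho)$. For the latter we use the second part of \eqref{up} with $x=R_s$ if $R_s\ge h/2$, and the first part otherwise. This proves \eqref{post2}.
\end{IEEEproof}

The third lemma bounds from below the chance that the leader is close to $\mu$ in all arms, however rarely they have been observed.

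\begin{lemma}\label{lem:xi}
Let $r>0$ and $\xi:=\sup_{s\ge K}1/\Pi_s(\{\nu:\|\nu-\mu\|_\infty\le r\})$. Then $\Exp[\xi\log^7(e\xi)]<\infty$.
\end{lemma}

\begin{IEEEproof}
The function $f(x):=x\log^7(ex)$ is increasing and satisfies $f(xy)\le f(x)f(y)$ for $x,y\ge1$. By the independence of the arms, it suffices to show that $\xi\le C\prod_a\xi_a$, where $\xi_a\ge1$ is a function of $(X_{a,n})_{n\ge1}$ and $\Exp f(\xi_a)<\infty$.

\textit{Gaussian linear model.} Let $\Theta$ be the range of a $K\times p$ matrix $H$ of rank $p$, and let $N$ be the diagonal matrix with entries $N_a(s)$. Set $P:=H(H^\top NH)^{-1}H^\top N$. Then $\Pi_s$ is the law of $\mu+Pv$, where
\[
v_a:=\frac{S_{a,N_a(s)}}{N_a(s)}+\frac{\zeta_a}{\sqrt{N_a(s)}}
\]
and the $\zeta_a$ are independent standard Gaussian variables.

By Cramer's rule and the Cauchy--Binet formula, $(H^\top NH)^{-1}H^\top Nv$ is a convex combination of the vectors $H_B^{-1}v_B$. Here $B$ ranges over the sets of $p$ rows for which $H_B$ is invertible, and the weights are proportional to $\det(H_B)^2\prod_{a\in B}N_a(s)$; see \cite{bt}. Hence $\|Pv\|_\infty\le C\|v\|_\infty$, with $C$ independent of $N$. It follows that, for some $r'>0$, we may take $\xi_a:=\sup_n1/q_n$, where
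\[
q_n:=\Pro(|z_n+\zeta_a|\le b_n\mid z_n),\qquad z_n:=S_{a,n}/\sqrt n,\qquad b_n:=r'\sqrt n .
\]

Let $\phi$ be the standard Gaussian density, which is the density of $z_n$. If $|z_n|\le b_n/2$, then $q_n\ge c$. If $|z_n|=z>b_n/2$, then integrating $\phi$ over $[z-b_n/2,z-b_n/4]$ gives $q_n\ge(b_n/4)\,\phi(z-b_n/4)$. In that case $\log(e/q_n)\le C(1+z^2)$ and
\[
\phi(z)/q_n\le Ce^{-zb_n/4+b_n^2/32}\le Ce^{-zb_n/8}\le Ce^{-b_n^2/32}\,e^{-r'z/16}.
\]
Therefore
\[
\Exp f(\xi_a)\le C+C\sum_{n\ge1}e^{-b_n^2/32}\int_0^\infty(1+z^2)^7e^{-r'z/16}\,dz<\infty .
\]

\textit{Exponential family model.} Replacing $\pi$ by the uniform distribution of the natural parameters on $\eta(J)^K$ changes posterior probabilities by at most a constant factor, and makes the posterior a product measure. Fix $a$. Let $\eta_0:=\eta(\mu_a)$, let $\omega$ be the length of $\eta(J)$, and choose $r'\in(0,\omega]$ so that $|\eta(x)-\eta_0|\le r'$ implies $|x-\mu_a|\le r$. Let $q_n$ be the posterior mass of $[\eta_0-r',\eta_0+r']$ after $n$ observations from arm $a$, and set $\xi_a:=\sup_n1/q_n$.

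The log-likelihood ratio against $\eta_0$ is concave in the natural parameter and vanishes at $\eta_0$. It attains its maximum over $\eta(J)$, which is $W_{a,n}$, at a point $\hat\eta_n$. Let $D_n:=\{|\hat\eta_n-\eta_0|>r'/2\}$. On $D_n$ the sample mean differs from $\mu_a$ by at least a constant, so $\Pro(D_n)\le2e^{-cn}$.

Off $D_n$, the unimodality of the posterior gives $q_n\ge r'/(2\omega)$. On $D_n$, consider the points between $\eta_0$ and $\hat\eta_n$ whose distance from $\eta_0$ is in $[r'/4,r'/2]$. By concavity, the log-likelihood ratio there is at least $\theta W_{a,n}$, where $\theta:=r'/(4\omega)$. Thus $q_n\ge c\,e^{-(1-\theta)W_{a,n}}$, and
\[
\Exp[\xi_a^{1+\theta}]\le C+C\sum_{n\ge1}\Exp\bigl[e^{(1-\theta^2)W_{a,n}}\mathbf 1_{D_n}\bigr].
\]
By \eqref{W} and H\"older's inequality with exponent $1+\theta^2$, the terms of this series decay exponentially. Hence $\Exp f(\xi_a)<\infty$.
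\end{IEEEproof}

\section{}\label{app:self}

In this Appendix we prove Theorem \ref{theo:self}. We fix a top-two rule and $\epsilon\in(0,\gamma/8)$, and we set
\[
F:=\{\nu\in\Theta:\|\nu-\mu\|_\infty\le\epsilon/\kappa\},\qquad
\xi:=\sup_{s\ge K}1/\Pi_s(F),\qquad\Xi:=\xi G,
\]
with $G$ as in Lemma \ref{lem:count}. By Lemmas \ref{lem:count} and \ref{lem:xi}, for large $x$
\[
\Pro(\Xi>x)\le\Pro\Bigl(\xi>\frac{x}{4\log x}\Bigr)+\Pro(G>4\log x)\le\frac{C}{x\log^6x},
\]
so \eqref{tail} holds. For a given horizon $t$ and $K\le s\le t$ we also set
\[
C_3:=(1+\kappa^2)C_2,\qquad B_s:=(R_s+C_3\rho)^2,\qquad U_s:=\{a:N_a(s)\le\rho^3\}.
\]
We think of $U_s$ as the set of neglected arms. Part (ii) of the next lemma says that, at each instant, either the rule makes almost ideal progress or it has a sizable chance of observing a neglected arm.

\begin{lemma}\label{lem:drift}
For large $t$, the following hold on $\cE_t\cap\{\xi\le t/2\}$ for all $K\le s\le m<t$.
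\begin{enumerate}
\item[(i)] $\displaystyle\sum_aw_a^*g_a(s)\ge\frac{c}{\xi B_s}$.
\item[(ii)] If $R_s>C_3\rho$, then
$\displaystyle\sum_aw^*_ag_a(s)+\frac{2\gamma^2\xi}{\epsilon^2}\sum_{a\in U_s}w_a^*g_a(s)\ge\frac{(\gamma-4\epsilon)^2}{B_s}$.
\item[(iii)] If $R_s>C_3\rho$, then
$\displaystyle\sum_aN_a(s)\,g_a(m)\ge\Bigl(1-\frac1t\Bigr)^2\frac{(R_s-C_3\rho)^2}{B_m}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The right-hand side of \eqref{drift} is an integral over the draws made at time $s$. We bound it for each fixed history that is compatible with $\cE_t\cap\{\xi\le t/2\}$, and we use $\xi$ only through the inequality $\Pi_s(F)\ge1/\xi$.

By step 2 of the rule, we may generate the pair $(\mu'',\Lambda)$ for answer $i^*$ independently of $\mu'$, and use it if $\mu'\in\Theta_{i^*}$. Call the pair \textit{good} if $\varphi_s(\mu'')\le R_s+C_2\rho$, and let $\cT_s:=\{\nu\in\Theta:\varphi_s(\nu)\le C_2\rho\}$. By Lemma \ref{lem:post},
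\begin{equation}\label{good}
\text{the pair is good with probability at least }1-1/t,
\end{equation}
and
\begin{equation}\label{mass}
\Pi_s(\cT_s)\ge1-\frac1t,\qquad\Pi_s(F\cap\cT_s)\ge\frac1\xi-\frac1t\ge\frac1{2\xi}.
\end{equation}
We have $F\subseteq\Theta_{i^*}$, because $\|u(\mu,\nu)\|_{w^*}\le\epsilon<\gamma$ for $\nu\in F$. If $R_s>C_3\rho$, then also $\cT_s\subseteq\Theta_{i^*}$, by the definition of $R_s$. Moreover, \eqref{lip} gives
\begin{equation}\label{close}
\|\nu-\mu\|_{N(s)}\le\kappa C_2\rho\qquad\text{for }\nu\in\cT_s .
\end{equation}

Fix a good pair. Let $\lambda(\nu)$ be the projection of $\nu$ on $\Lambda$, and set $v(\nu):=u(\nu,\lambda(\nu))$. By \eqref{adm}, \eqref{lip} and \eqref{close},
\begin{equation}\label{den}
\|v(\nu)\|_{N(s)}\le\varphi_s(\mu'')+\kappa\|\nu-\mu\|_{N(s)}\le\sqrt{B_s}
\qquad\text{for }\nu\in\cT_s\cap\Theta_{i^*}.
\end{equation}
Since $\lambda(\nu)\in\Alt$, \eqref{lip} also gives
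\begin{equation}\label{num}
\|v(\nu)\|_w\ge\sqrt{\Gamma(w)}-\kappa\|\nu-\mu\|_w
\qquad\text{for }\nu\in\Theta,\ w\in[0,\infty)^K .
\end{equation}

(i) By \eqref{num}, $\|v(\nu)\|_{w^*}\ge\gamma-\epsilon$ for $\nu\in F$. Restrict the expectation in \eqref{drift} to good pairs and to $\mu'\in F\cap\cT_s$, and apply \eqref{good}, \eqref{mass} and \eqref{den}.

(ii) Write $w^*=w^1+w^2$, where $w^1$ is supported on $U_s$ and $w^2$ on its complement. For the fixed good pair, consider
\[
\mathcal I:=\int_{\cT_s}\frac{\|v(\nu)\|_{w^*}^2+(2\gamma^2\xi/\epsilon^2)\,\|v(\nu)\|^2_{w^1}}{\|v(\nu)\|^2_{N(s)}}\,\Pi_s(d\nu).
\]
Suppose first that $\|v(\nu)\|_{w^1}\ge\epsilon$ for all $\nu\in F\cap\cT_s$. Then $\mathcal I\ge\gamma^2/B_s$, by \eqref{mass} and \eqref{den}.

Otherwise, there is a $\nu^0\in F\cap\cT_s$ with $\|v(\nu^0)\|_{w^1}<\epsilon$, and \eqref{num} implies that $\|v(\nu^0)\|_{w^2}\ge\gamma-2\epsilon$. Projection on a closed convex set is non-expansive, so for every $\nu\in\cT_s$ we obtain from \eqref{lip} and \eqref{close}
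\[
\|v(\nu)-v(\nu^0)\|_{N(s)}\le2\kappa\|\nu-\nu^0\|_{N(s)}\le4C_3\rho .
\]
For $a\notin U_s$ and large $t$, this gives $|v_a(\nu)-v_a(\nu^0)|\le4C_3\rho^{-1/2}\le\epsilon$. Hence $\|v(\nu)\|_{w^*}\ge\|v(\nu)\|_{w^2}\ge\gamma-3\epsilon$ on all of $\cT_s$.

In both cases $\mathcal I\ge(1-1/t)(\gamma-3\epsilon)^2/B_s$. We average over good pairs and use \eqref{drift} and \eqref{good}. The claim follows because $(1-1/t)(\gamma-3\epsilon)\ge\gamma-4\epsilon$ for large $t$.

(iii) We apply the preceding bounds at time $m$, with $w=N(s)$. Since $R_m\ge R_s$, we have $\cT_m\subseteq\Theta_{i^*}$. Since $N(s)\le N(m)$ in each coordinate, \eqref{close} and \eqref{num} give $\|v(\nu)\|_{N(s)}\ge R_s-C_3\rho$ for $\nu\in\cT_m$. It remains to restrict \eqref{drift} to good pairs and to $\mu'\in\cT_m$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{theo:self}]
Let $t$ be large and assume that $\cE_t$ holds. We prove \eqref{crude}, and \eqref{sharp} with $7\epsilon$ in place of $\epsilon$, which suffices since $\epsilon$ is arbitrary. If $\xi>t/2$, then \eqref{crude} is trivial and the premise of \eqref{sharp} fails. We thus assume that $\xi\le t/2$.

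\textit{Step 1: the posterior is not undecided for long.} Let $\sigma$ be the first $s\in\{K,\ldots,t-1\}$ with $R_s>C_3\rho$, and let $\sigma:=t$ if there is none. For $s<\sigma$ we have $B_s\le4C_3^2\rho^2$. Summing Lemma \ref{lem:drift}(i) over these $s$ and using \eqref{count2}, we obtain $(\sigma-K)\,c/(\xi\rho^2)\le\rho+G$. Hence
\begin{equation}\label{sigma}
\sigma\le C\,\Xi\rho^3 .
\end{equation}

\textit{Step 2: neglected arms cost little.} We sum Lemma \ref{lem:drift}(ii) over $\sigma\le s<t$ and use both parts of \eqref{count2}, the second with $x=\rho^3$. For some constant $C_4$,
\begin{equation}\label{key}
\sum_{s=\sigma}^{t-1}\frac{(\gamma-4\epsilon)^2}{B_s}
\le\rho+G+\frac{2\gamma^2\xi}{\epsilon^2}\bigl(\log(\rho^3+1)+G\bigr)
\le\rho+C_4\,\Xi\log\rho .
\end{equation}
Since $B_s\le B_t\le C(R_t^2+\rho^2)$, inequalities \eqref{sigma} and \eqref{key} imply \eqref{crude}.

\textit{Step 3: a nearly optimal allocation is reached.} Let $q:=(\gamma-4\epsilon)^2/(\gamma-5\epsilon)^2>1$. Choose $\alpha,c_0\in(0,1)$ so small that
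\begin{equation}\label{choice}
q(1-\alpha)>1+C_4c_0 .
\end{equation}
For the rest of the proof we assume that $\Xi\le c_0\rho/\log\rho$, and we set $s_0:=\lceil t^\alpha\rceil$. For large $t$ we have $G\le\rho$, $C_3\rho\le\epsilon\sqrt{s_0}$ and, by \eqref{sigma}, $\sigma<s_0<t$. We claim that
\begin{equation}\label{hit}
R_s\ge(\gamma-6\epsilon)\sqrt s
\end{equation}
for some $s\in[s_0,t]$. Otherwise $B_s\le(\gamma-5\epsilon)^2s$ throughout this interval, and \eqref{key} gives
\[
q\bigl((1-\alpha)\rho-\log2\bigr)\le q\sum_{s=s_0}^{t-1}\frac1s\le(1+C_4c_0)\rho .
\]
This contradicts \eqref{choice} for large $t$.

\textit{Step 4: near-optimality persists.} Let $s$ be the last time in $[s_0,t]$ at which \eqref{hit} holds. If $s=t$ there is nothing more to prove, so let $s<t$. By the choice of $s$, for $s\le m<t$ we have $R_m\le R_s\sqrt{m/s}$, and hence $B_m\le(m/s)(R_s+C_3\rho)^2$. By Lemma \ref{lem:drift}(iii) and \eqref{hit},
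\[
\sum_aw_a(s)\,g_a(m)\ge\Bigl(1-\frac1t\Bigr)^2\Bigl(\frac{R_s-C_3\rho}{R_s+C_3\rho}\Bigr)^2\frac1m
\ge\Bigl(1-\frac{C\rho}{\sqrt s}\Bigr)\frac1m .
\]
The sum of the left-hand side over $s\le m<t$ is therefore at least $\log(t/s)-C\rho^2/\sqrt s$.

On the other hand, \eqref{count} holds for all $s$ simultaneously, and $\sum_aw_a(s)/\sqrt{N_a(s)}\le\sqrt{K/s}$. The same sum is thus at most
\[
\sum_aw_a(s)\log\frac{N_a(t)}{N_a(s)}+5\rho\sqrt{K/s}
=\log\frac ts-\sum_aw_a(s)\log\frac{w_a(s)}{w_a(t)}+5\rho\sqrt{K/s}.
\]
Comparing the two bounds, we find that
\[
\sum_aw_a(s)\log\frac{w_a(s)}{w_a(t)}\le C\rho^2\,t^{-\alpha/2}.
\]
The right-hand side is non-random and goes to $0$. By Pinsker's inequality and the uniform continuity of $\Gamma$ on the simplex, for large $t$
\[
R_t/\sqrt t=\sqrt{\Gamma(w(t))}\ge\sqrt{\Gamma(w(s))}-\epsilon\ge\gamma-7\epsilon,
\]
which completes the proof.
\end{IEEEproof}

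\section{}\label{app:criterion}

\begin{IEEEproof}[Proof of Theorem \ref{theo:criterion}]
Fix a small $\epsilon\in(0,\gamma/2)$, and let $\Xi$ be as in the definition of self-correction. Almost surely $\Xi$ is finite and, by \eqref{Et}, $\cE_t$ holds for all but finitely many $t$. Thus \eqref{sharp} gives $\liminf_tR_t/\sqrt t\ge\gamma-\epsilon$. Since $R_t\le\gamma\sqrt t$ and $\epsilon$ is arbitrary, the first limit in \eqref{as} holds. The second then follows from \eqref{post2} with $s=t$.

We turn to the expected sample size. Let $t_\delta:=\lceil L/(\gamma-2\epsilon)^2\rceil$ and $p_t:=\Pro(T_\delta>t,\ \cE_t)$. By \eqref{Et},
\begin{equation}\label{ET}
\Exp[T_\delta]\le t_\delta+C+\sum_{t\ge t_\delta}p_t ,
\end{equation}
and we will show that the series is $o(L)$.

Let $\delta$ be small and $t\ge t_\delta$. Then $L\le(\gamma-2\epsilon)^2t$, and so $\beta(t,\delta)\le(\gamma-2\epsilon)^2t+C\sqrt t$. By \eqref{ZR}, on $\{T_\delta>t\}\cap\cE_t$ we have
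\[
R_t<\sqrt{\beta(t,\delta)}+C_1\rho\le(\gamma-\epsilon)\sqrt t,\qquad R_t^2\le C(L+\rho^2).
\]
The first of these bounds and \eqref{sharp} imply that
\begin{equation}\label{X1}
\Xi>c\,\rho/\log\rho .
\end{equation}
Inserting the second bound and \eqref{X1} in \eqref{crude}, we obtain $t\le C\,\Xi\,(L\log\rho+\rho^3)$, and therefore
\begin{equation}\label{X2}
\Xi\ge c\,\min\Bigl\{\frac{t}{L\log\rho},\ \frac t{\rho^3}\Bigr\}.
\end{equation}

For $t_\delta\le t\le L\log L$ we have $\rho\sim\log L$ uniformly in $t$. By \eqref{tail} and \eqref{X1},
\[
\sum_{t_\delta\le t\le L\log L}p_t\le L\log L\cdot\frac{C}{\log L\,(\log\log L)^5}=o(L).
\]
For $t>L\log L$ set $x:=t/L>\log L$. Then $\rho=\log x+\log L\le2x$, so the first term of the minimum in \eqref{X2} is at least $x/\log(2x)$. By \eqref{tail},
\[
p_t\le\frac{C}{x\log^5x}+\frac{C}{t\log^3t},
\]
and consequently
\[
\sum_{t>L\log L}p_t\le CL\int_{(\log L)/2}^\infty\frac{dx}{x\log^5x}+C=o(L).
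\]

Letting first $\delta\to0$ and then $\epsilon\to0$ in \eqref{ET}, we conclude that $\limsup_{\delta\to0}\Exp[T_\delta]/L\le1/\Gamma^*$. The reverse inequality follows from Proposition \ref{prop:error} and the proof of Proposition \ref{prop:lower}.
\end{IEEEproof}

\end{document}
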